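\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[unicode,bookmarks,colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introproposition}[introtheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Generic vanishing and traces on theta divisors}
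\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Meng--Popa and Huang--Jiang: a subscheme of an indecomposable principally polarized abelian variety whose ideal sheaf satisfies $IT_0$ after twisting by $2\Theta$ is an integral, nondegenerate $GV$-subscheme. One computation with top-degree forms on $\Theta$ replaces the results on rational singularities, theta summands and theta-duality needed in the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. The purpose of this note is to simplify the proof of the following theorem, obtained independently by Meng and Popa \cite{MP} and by Huang and Jiang \cite[Theorem 1.3]{HJ}. It settles, under weaker hypotheses, one of the implications in a conjecture of Pareschi and Popa \cite[Conjecture A]{PP}.

\begin{introtheorem}\label{thm:main}
Let $X$ be a nonempty proper closed subscheme of an indecomposable principally polarized abelian variety $(A,\Theta)$, and suppose that $\I_X(2\Theta)$ satisfies $IT_0$. Then $\I_X(\Theta)$ is a $GV$-sheaf, and $X$ is nondegenerate and integral.
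\end{introtheorem}

The terminology is recalled in \S\ref{scn:vanishing}; nondegeneracy is meant in the strong sense of Ran. The proof also shows that $X$ is Cohen--Macaulay and has minimal class, as stated in \cite{HJ}. For divisors the theorem goes back to Meng \cite{Meng}.

Both earlier proofs first show that the cohomological support loci of $\I_X(\Theta)$ lie in the theta-dual $V$ of $X$. What remains is to bound $\dim V$, and to prove that $X$ is nondegenerate and integral. In \cite{MP} a calculation with Pontrjagin products exhibits a component of $X$ as a summand of $\Theta$, while \cite{HJ} argues by induction on the codimension of $V$. Both then use Schreieder's theorem that summands of $\Theta$ are nondegenerate \cite[Theorem 1]{Sch2}, which applies because $\Theta$ has rational singularities, by Ein and Lazarsfeld \cite{EL}. Both take integrality from \cite[Theorem 2]{Sch2}, which rests in addition on the theta-duality theorem of \cite{PP}.

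None of these results on summands, singularities or duality is used here, and neither is the Pontrjagin calculation or the induction. They are all replaced by the following statement, whose proof takes about a page. Write $g=\dim A$ and $\theta=[\Theta]$, and let $\theta_k=\theta^k/k!$ be the minimal class of codimension $k$.

\begin{introproposition}\label{prop:class}
Let $(A,\Theta)$ be an indecomposable principally polarized abelian variety, and $Y\subset A$ a subvariety of dimension $d<g$. Suppose that
$$\theta_{d+1}=\sum_j r_j[Z_j],$$
where $r_j\in\Q$ and the $Z_j$ are subvarieties of dimension $g-d-1$ with $Y-Z_j\subseteq\Theta$. Then $[Y]$ is a positive integer multiple of $\theta_{g-d}$.
\end{introproposition}

This applies to every top-dimensional component of $X$. It shows that such a component meets every subvariety of complementary dimension, which bounds $\dim V$. The bound forces $X$ to have minimal class, and then there is room for only one such component, with multiplicity one.

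The technique behind Proposition \ref{prop:class}, taking traces of holomorphic forms along the addition map, is due to Ran \cite{Ran}, and was adapted to sums that are divisors by Schreieder \cite[\S3]{Sch2}; the class of a curve summand of $\Theta$ is computed in \cite{Sch1}. Schreieder traces forms pulled back from one factor, and uses rational singularities to see that the result comes from $A$. We make two changes. First, we trace only forms of top degree, for which the singularities of $\Theta$ play no role. Second, we work with the whole cycle $\sum r_jZ_j$, whose class is known, rather than with one component. It then suffices to show that certain integrals vanish, and we never have to produce a decomposition of $\Theta$ or show that a trace is nonzero.

The other steps are not new, but are proved here in full. Proposition \ref{prop:vanishing} is \cite[Proposition 5.1]{MP}; see also \cite[Corollary 3.2]{HJ}. Its proof below combines evaluation at a point, from the former, with the evenness of second order theta functions, from the latter, and so avoids the Fourier--Mukai transform. The Chern character computation in \S\ref{scn:proof} originates in \cite[\S6]{PP}; it is used in degree $d+1$ in \cite{MP}, and in degrees at most $d$ in \cite{HJ}. The final depth estimate is a variant of the argument for the Cohen--Macaulay property in \cite[\S5]{PP}.

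\section{Preliminaries}

From now on $(A,\Theta)$ is an indecomposable principally polarized abelian variety of dimension $g$. After a translation we may assume that $\Theta$ is symmetric. We set $\Theta_a=\Theta+a$, and identify $A$ with $\Pic^0(A)$ by $a\mapsto P_a=\cO_A(\Theta_a-\Theta)$. Subvarieties are closed and integral.

\subsection{Vanishing properties and nondegeneracy}\label{scn:vanishing}
For a coherent sheaf $\F$ on $A$, put
$$V^i(\F)=\{a\in A \mid H^i(A,\F\otimes P_a)\neq 0\}.$$
The sheaf $\F$ \emph{satisfies $IT_0$} if these loci are empty for $i>0$, and is a \emph{$GV$-sheaf} if $\codim V^i(\F)\ge i$ for $i>0$.

The class $[X]$ of a $d$-dimensional closed subscheme $X\subset A$ is the sum of the classes of its $d$-dimensional components, counted with multiplicity. One calls $X$ \emph{nondegenerate} if cup product with $[X]$ is injective on $H^{d,0}(A)$; see \cite{Ran} and \cite[\S2.4]{Sch2}. We need the \emph{theta-dual} of $X$ only as a closed set:
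$$V=\{a\in A\mid X_{\rm red}\subseteq\Theta_a\}.$$
By definition, $X_{\rm red}-V\subseteq\Theta$.

\subsection{Theta divisors}\label{scn:theta}
We use three classical facts.
\begin{enumerate}
\item Second order theta functions are even: the involution $z\mapsto -z$ has a lift to $\cO_A(2\Theta)$ that fixes every global section \cite[Corollary 4.6.6]{BL}.
\item The divisor $\Theta$ is integral, and its Gauss map, which sends a smooth point $t$ to the hyperplane $T_t\Theta\subset T_0A$, is dominant \cite[Theorem 4.3.1 and Proposition 4.4.2]{BL}.
\item The class $\theta_k$ is an indivisible element of $H^{2k}(A,\Z)$ for $0\le k\le g$. This is seen by writing $\theta=\sum x_i\wedge y_i$ in a suitable basis of $H^1(A,\Z)$.
\end{enumerate}

\subsection{Fourier--Mukai transform}\label{scn:FM}
Let $\cP$ be the normalized Poincar\'e bundle on $A\times A$, and $\Phi=\mathbf{R}p_{2*}(p_1^*(-)\otimes\cP)$. By \cite[Theorem 2.2 and \S3]{Mukai},
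$$\Phi\circ\Phi\simeq(-1)^*[-g]\qquad\text{and}\qquad\Phi(\cO_A(\Theta))\simeq\cO_A(-\Theta).$$
By base change, the derived fiber of $\Phi(E)$ at $a$ is $\mathbf{R}\Gamma(A,E\otimes P_a)$ for every $E\in D^b(A)$. If $E$ is a sheaf, then $\Phi(E)$ is locally represented by a finite complex of vector bundles in degrees $\ge0$.

The induced transform on cohomology consists of isomorphisms $\mathscr F\colon H^{2g-2k}(A,\Q)\to H^{2k}(A,\Q)$; see \cite[Proposition 1]{Beauville}. Grothendieck--Riemann--Roch gives
\begin{equation}\label{eqn:GRR}
\ch_k(\Phi(E))=\mathscr F(\ch_{g-k}(E))\qquad\text{and}\qquad \mathscr F(\theta_{g-k})=(-1)^k\theta_k,
\end{equation}
the second formula being the case $E=\cO_A(\Theta)$ of the first.

\subsection{Traces}
Assume $g\ge2$. Let $S$ be a smooth projective variety of dimension $g-1$, with a surjective morphism $f\colon S\to\Theta$, and let $\varphi$ be a holomorphic $(g-1)$-form on $S$. Over a smooth dense open subset of $\Theta$ the map $f$ is a finite \'etale cover, and there the \emph{trace} of $\varphi$ is the form
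$$t\longmapsto\sum_{x\in f^{-1}(t)}(df_x^{-1})^*\varphi_x.$$
We identify cohomology classes on $A$ with translation-invariant forms.

\begin{lemma}\label{lem:trace}
The trace of $\varphi$ is the restriction of a unique holomorphic $(g-1)$-form $\Tr_f\varphi$ on $A$. For every $\eta\in H^{0,g-1}(A)$ we have
$$\int_S\varphi\wedge f^*\eta=\int_A\theta\wedge\Tr_f\varphi\wedge\eta.$$
\end{lemma}
\begin{proof}
Let $\nu\colon\widetilde\Theta\to\Theta$ be a resolution. After blowing up $S$, we may assume that $f$ factors through $\nu$. Traces under generically finite morphisms of smooth projective varieties preserve holomorphic forms \cite{Griffiths}, and $\nu_*\omega_{\widetilde\Theta}\subseteq\omega_\Theta$, as for any reduced divisor \cite[Proposition 9.3.48]{Lazarsfeld}. Hence the trace extends to a global section of $\omega_\Theta\simeq\cO_\Theta(\Theta)$.

The sequence $0\to\cO_A\to\cO_A(\Theta)\to\cO_\Theta(\Theta)\to0$ shows that $h^0(\omega_\Theta)=g$. The restriction map $H^0(A,\Omega_A^{g-1})\to H^0(\Theta,\omega_\Theta)$ is injective because the Gauss map is dominant, so it is an isomorphism. This proves the first assertion. Both sides of the formula are equal to $\int_\Theta\Tr_f\varphi\wedge\eta$.
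\end{proof}

\section{GV-subschemes}

\subsection{Cohomology outside the theta-dual}
This is the only place where the $IT_0$ hypothesis is used.

\begin{proposition}[\cite{MP}, \cite{HJ}]\label{prop:vanishing}
Let $X\subset A$ be a closed subscheme with theta-dual $V$, such that $\I_X(2\Theta)$ satisfies $IT_0$. If $a\notin V$, then $H^i(A,\I_X(\Theta_a))=0$ for all $i$.
\end{proposition}
\begin{proof}
Put $M=\cO_A(\Theta_a)$ and $\F=\I_X\otimes M$, and let $s$ span $H^0(A,M)$. Since $a\notin V$, there is a point $p\in X$ with $s(p)\ne0$. By the K\"unneth formula, restriction to $A\times\{p\}$,
$$\rho\colon\F\boxtimes M\longrightarrow\F\boxtimes M|_p,$$
is an isomorphism on all cohomology groups. We show that it is also zero on them.

Let $m\colon A\times A\to A$ be the addition map. The source of $\rho$ is flat over $A$ via $m$, and restricts on each fiber to a sheaf of the form $\I_X(2\Theta)\otimes P_b$. It therefore has no higher direct images under $m$. Neither does the target, since $m$ is an isomorphism on $A\times\{p\}$. So it is enough to prove that $m_*\rho=0$.

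Each fiber of $m$ can be parametrized as $z\mapsto(c+z,c-z)$ for some $c\in A$. Then $s\boxtimes s$ cuts out on it the divisor $\Theta_{a-c}+\Theta_{c-a}\sim2\Theta$, and the exchange of the two factors becomes $z\mapsto-z$. Two lifts of this involution to a line bundle differ by a constant, so by \S\ref{scn:theta}(1) the exchange acts as a scalar on the sections of $M\boxtimes M$ over the fiber. It fixes $s\boxtimes s$, so the scalar is $1$. Thus every section of $M\boxtimes M$ over an open set $m^{-1}(U)$ is symmetric. If such a section lies in $\F\boxtimes M$, then it vanishes along $\{p\}\times A$, hence also along $A\times\{p\}$. As $\F\boxtimes M|_p$ is a subsheaf of $M\boxtimes M|_p$, this says that $m_*\rho=0$.
\end{proof}

\subsection{Multiples of the minimal class}
We now prove the statement that replaces the theory of theta summands.

\begin{proof}[Proof of Proposition \ref{prop:class}]
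The case $d=0$ is clear, so let $d\ge1$. Call linear coordinates $z_1,\dots,z_g$ on $T_0A$ \emph{unitary} if $\theta=\frac i2\sum dz_k\wedge d\bar z_k$.

\smallskip
\noindent\emph{Claim:} in any unitary coordinates, and for any two distinct $d$-element subsets $I,J\subset\{1,\dots,g\}$, we have
$$\int_Y dz_I\wedge d\bar z_J=0.$$

Pick $k\in I\smallsetminus J$, and let $K$ be the complement of $J\cup\{k\}$, so that $|K|=g-d-1$. Let $S_j=\widetilde Y\times\widetilde Z_j$ be a product of resolutions, let $u,v\colon S_j\to A$ be the maps given by the two factors, and put $f_j=u-v\colon S_j\to\Theta$. For $\xi\in H^0(A,\Omega_A^1)$ define
$$\tau(\xi)=\sum_j r_j\Tr_{f_j}\bigl(u^*(\xi\wedge dz_{I\smallsetminus\{k\}})\wedge v^*dz_K\bigr)\ \in\ H^0(A,\Omega_A^{g-1}),$$
where the sum is over those $j$ for which $f_j$ is surjective. This is linear in $\xi$.

Let $t\in\Theta$ be general, and let $\xi$ be an equation of the hyperplane $T_t\Theta$. At a point of $f_j^{-1}(t)$, the image of $du$ equals $df_j(T\widetilde Y\oplus0)$, which is contained in $T_t\Theta$. Hence $u^*\xi$ vanishes at every such point. By the definition of the trace, $\tau(\xi)$ restricts to zero on $T_t\Theta=\ker\xi$, that is,
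\begin{equation}\label{eqn:quadric}
\xi\wedge\tau(\xi)=0.
\end{equation}
Since the Gauss map is dominant, \eqref{eqn:quadric} holds for a dense set of $\xi$, and so for all $\xi$.

Now take $\xi=dz_k$ and $\eta=d\bar z_J\wedge d\bar z_K$. The only index missing from $\eta$ is $k$, so $\theta\wedge\eta=\frac i2dz_k\wedge d\bar z_k\wedge\eta$. By \eqref{eqn:quadric} and Lemma \ref{lem:trace},
$$0=\int_A\theta\wedge\tau(dz_k)\wedge\eta=\pm\sum_jr_j\int_{S_j}u^*dz_I\wedge v^*dz_K\wedge f_j^*\eta.$$
Here we may sum over all $j$: if $f_j$ is not surjective, then its image has dimension less than $g-1$, as $\Theta$ is irreducible, and so $f_j^*\eta=0$. Expanding $f_j^*\eta$ by means of $f_j^*d\bar z_l=u^*d\bar z_l-v^*d\bar z_l$, and using $\sum r_j[Z_j]=\theta_{d+1}$, we obtain
$$0=\sum_{\substack{J'\sqcup K'=J\cup K\\ |J'|=d}}\pm\Bigl(\int_Ydz_I\wedge d\bar z_{J'}\Bigr)\Bigl(\int_A\theta_{d+1}\wedge dz_K\wedge d\bar z_{K'}\Bigr).$$
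The second factor is nonzero exactly when $K'=K$, that is, when $J'=J$. This proves the Claim.

\smallskip
It remains to compare the numbers $c_I=\int_Ydz_I\wedge d\bar z_I$. Let $|L|=d-1$, and let $k\ne l$ be indices outside $L$. Replacing $z_k,z_l$ by $(z_k\pm z_l)/\sqrt2$ gives new unitary coordinates. The Claim, applied in the new coordinates and then in the old ones, gives
$$0=\int_Y(dz_k+dz_l)\wedge dz_L\wedge(d\bar z_k-d\bar z_l)\wedge d\bar z_L=c_{L\cup\{k\}}-c_{L\cup\{l\}}.$$
Thus the matrix $\bigl(\int_Ydz_I\wedge d\bar z_J\bigr)_{I,J}$ is scalar. The matrix $\bigl(\int_A\theta_{g-d}\wedge dz_I\wedge d\bar z_J\bigr)_{I,J}$ is scalar and nonzero, so by Poincar\'e duality $[Y]=\lambda\,\theta_{g-d}$ for some $\lambda\in\CC$. Finally, $\lambda$ is an integer by \S\ref{scn:theta}(3), and it is positive because $\Theta$ is ample.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{scn:proof}
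Let $d=\dim X$, let $V$ be the theta-dual of $X$, and put $C=\Phi(\I_X(\Theta))$. By Proposition \ref{prop:vanishing} and base change, $C$ is exact on $A\smallsetminus V$. Its Chern character in the rational Chow ring therefore restricts to zero on that open set. By the localization sequence \cite[Proposition 1.8]{Fulton}, for every $k$,
\begin{equation}\label{eqn:support}
\ch_k(C)\ \text{ is the class of a rational $(g-k)$-cycle supported on $V$.}
\end{equation}
The Chern character of $\cO_X(\Theta)$ begins with $[X]$, in codimension $g-d$. Applying \eqref{eqn:GRR} to $\ch(\I_X(\Theta))=e^\theta-\ch(\cO_X(\Theta))$, we find
\begin{equation}\label{eqn:ch}
\ch_{d+1}(C)=(-1)^{d+1}\theta_{d+1}\qquad\text{and}\qquad\ch_d(C)=\mathscr F\bigl(\theta_{g-d}-[X]\bigr).
\end{equation}
Let $Y$ be any $d$-dimensional component of $X_{\rm red}$. Since $Y-V\subseteq\Theta$, statement \eqref{eqn:support} and the first formula in \eqref{eqn:ch} give the hypothesis of Proposition \ref{prop:class}. Hence
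$$[Y]=\lambda_Y\,\theta_{g-d}\qquad\text{with}\quad\lambda_Y\in\Z_{>0}.$$

\smallskip
\noindent\emph{Generic vanishing.}
Suppose that $V$ contains a subvariety $W$ of dimension $g-d$. Then $[Y]\cdot[W]=\lambda_Y\int_W\theta_{g-d}>0$. On the other hand $Y-W\subseteq\Theta$, so $Y$ is disjoint from $W+t$ for $t\notin\Theta$. This contradiction shows that
\begin{equation}\label{eqn:dim}
\dim V\le g-d-1.
\end{equation}
For $i\le d+1$, Proposition \ref{prop:vanishing} now gives $\codim V^i(\I_X(\Theta))\ge d+1\ge i$. For $i>d+1$ we have $H^i(A,\I_X(\Theta_a))\simeq H^{i-1}(X,\cO_X(\Theta_a))=0$ for all $a$. So $\I_X(\Theta)$ is a $GV$-sheaf.

\smallskip
\noindent\emph{Nondegeneracy.}
By \eqref{eqn:support} and \eqref{eqn:dim} we have $\ch_d(C)=0$, so the second formula in \eqref{eqn:ch} gives $[X]=\theta_{g-d}$. By the hard Lefschetz theorem, $X$ is nondegenerate.

\smallskip
\noindent\emph{Integrality.}
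If $m_Y$ denotes the multiplicity of $X$ along $Y$, the equality $[X]=\theta_{g-d}$ reads $\sum_Ym_Y\lambda_Y=1$. Hence $X$ has a single component $Y$ of dimension $d$, and is reduced at its generic point.

It remains to exclude associated points of smaller dimension. For $x\in A$, Mukai's inversion formula, base change and Serre duality give
$$\Tor_j\bigl(\I_X(\Theta),\CC(-x)\bigr)\simeq H^{g-j}(A,C\otimes P_x)\simeq H^j(A,C^\vee\otimes P_{-x})^\vee,$$
where $C^\vee$ is the derived dual. The cohomology sheaves of $C^\vee$ are supported on $V$, and lie in degrees $\le0$ by \S\ref{scn:FM}. By \eqref{eqn:dim}, the right-hand side therefore vanishes for $j>g-d-1$. Thus, at every closed point of $X$, the module $\cO_X$ has projective dimension at most $g-d$ over $\cO_A$, hence depth at least $d$ by the Auslander--Buchsbaum formula. So $X$ is Cohen--Macaulay of pure dimension $d$. Its only associated point is the generic point of $Y$, where it is reduced, and we conclude that $X=Y$. \qed

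\begin{remark}
Indecomposability enters only through Proposition \ref{prop:class}, and it cannot be dropped from the theorem. On a product $E\times E'$ of elliptic curves with the product polarization, $\I_X(2\Theta)$ is an ample line bundle both for $X=E\times\{0\}$, which is degenerate, and for $X=\Theta$, which is reducible.
\end{remark}

\end{document}
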